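\documentclass{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{Thm}{Theorem}[chapter]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ass}[Thm]{Assumption}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\Init}{\mathsf{Init}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}: #2.\par\smallskip}

\title{Existence and condensation in the branching Schr\"odinger problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
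\maketitle

\begin{abstract}
We consider the branching Schr\"odinger problem of Baradat and Lavenant, in which the entropy relative to a branching Brownian motion on $\T^d$ is minimized under prescribed initial and final intensities. We show that its solvability is governed by the dimension. Suppose that offspring numbers are bounded, that the intensities are continuous and positive, and that the initial configuration is, for instance, Poisson. If $d\le 2$, there is always a minimizer, and it is a tilt of the reference law by a continuous potential. If $d\ge3$, there is an open set of intensities for which no minimizer exists. Part of the final mass then forms a \emph{condensate}: in the conditioned particle system, it descends from a vanishing fraction of the ancestors. The transition comes from blow-up in the FKPP equation.

In every dimension the dual problem has a unique continuous solution, which identifies the condensate. We compute it by a damped Sinkhorn algorithm. The algorithm converges geometrically if $d\le2$, and in all dimensions after adding a barrier whose effect we quantify.
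\end{abstract}

\tableofcontents

\chapter{Introduction}

The Schr\"odinger problem asks for the most likely evolution of a large population of Brownian particles observed at two times. Its theory rests on three facts: a minimizer exists, it is described by potentials, and Sinkhorn's algorithm computes them; see \cite{Leo14,Car22}. Baradat and Lavenant \cite{BL} allowed the particles to divide and die. They proved that the relaxation of the resulting \emph{branching Schr\"odinger problem} is a model of Regularized Unbalanced Optimal Transport (RUOT).

The three facts were left open for this problem. Its constraints involve the mean of an unbounded number of particles, so they are not closed. Examples without minimizer are given in \cite[Section 3.5]{BL}, the description by potentials is only formal in \cite[Section 6.2]{BL}, and obstacles to a Sinkhorn algorithm are listed in \cite[Section 6.3]{BL}. Those examples rely on a special initial law, a zero initial intensity, or an offspring law without exponential moments. They do not decide the model case of binary branching between two smooth positive densities.

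\emph{We will show that in this case, and for every bounded offspring law, the problem is always solvable in dimensions one and two, and undergoes a condensation transition in dimensions three and higher.} We also construct the potentials and a convergent Sinkhorn algorithm in every dimension.

\section{The problem and the main result}

Particles follow independent Brownian motions on $\T^d$ with generator $\frac\nu2\Delta$. Each one is replaced by $k$ particles at rate $q_k$, with $q_1=0$. We put
\[
\lambda=\sum_k q_k,\qquad \Phi(u)=\sum_k q_ku^k,\qquad F(u)=\Phi(u)-\lambda u .
\]
Let $M_t$ be the sum of the Dirac masses at the particles alive at time $t\in[0,1]$. We write $R^\mu$ for the law of $M$ started from the configuration $\mu$, and $R^x=R^{\delta_x}$. The reference law is $R=\int R^\mu R_0(d\mu)$. The total mass of a measure $\mu$ is denoted by $|\mu|$.

\begin{Ass}\label{ass}
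Throughout, $\Phi$ is a polynomial of degree $p\ge2$. We set $n_0=0$ if $q_0>0$, and $n_0=1$ otherwise. The marginals belong to the set $\OO$ of pairs $(\rho_0,\rho_1)$ of continuous, strictly positive densities with $|\rho_1|>n_0|\rho_0|$. This set carries the uniform topology.
\end{Ass}

The mass condition is void when particles can die. With $H$ the relative entropy, and up to the factor $\nu$ used in \cite{BL}, the problem is
\begin{equation}\label{BS}
\inf\big\{H(P|R)\ :\ \E_P[M_0]=\rho_0,\ \E_P[M_1]=\rho_1\big\}.
\end{equation}
It contains the static problem $\Init=\inf\{H(P_0|R_0):\E_{P_0}[M]=\rho_0\}$, which does not involve the dynamics. When discussing \eqref{BS}, we assume that $\Init$ is finite and attained, at $\bar P_0$. This holds if $R_0$ is Poisson with continuous positive intensity, or if $R_0$ is one uniform particle and $|\rho_0|=1$; see \cite[Sections 3.5 and 5.5]{BL}.

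For $\theta\in C(\T^d)$, define
\[
u^\theta(t,x)=\E_{R^x}\big[e^{\cg\theta,M_t\cd}\big]\in(0,+\infty],\qquad
D(\theta)=\cg\theta,\rho_1\cd-\cg\log u^\theta(1),\rho_0\cd\in[-\infty,+\infty).
\]
If $D(\theta)$ is finite, we introduce the tilted laws and their final intensity:
\[
P^{\theta,\mu}=e^{\cg\theta,M_1\cd-\cg\log u^\theta(1),\mu\cd}\,R^\mu,\qquad
\Pi(\theta)=\int\E_{P^{\theta,x}}[M_1]\,\rho_0(x)\,dx .
\]
We abbreviate $\int P^{\theta,\mu}P_0(d\mu)$ to $P_0\otimes P^\theta$. If $P_0$ has intensity $\rho_0$, the branching property shows that this law has final intensity $\Pi(\theta)$.

\begin{Thm}\label{main}
Under Assumption~\ref{ass}, the following holds.
\begin{enumerate}
\item In every dimension, $D$ has a unique maximizer $\bar\theta\in C(\T^d)$, which depends continuously on $(\rho_0,\rho_1)\in\OO$. The \emph{condensate}
\[
\rho_c:=\rho_1-\Pi(\bar\theta)
\]
is nonnegative. Every minimizing sequence of \eqref{BS} converges in total variation to $\bar P=\bar P_0\otimes P^{\bar\theta}$. Problem \eqref{BS} has a minimizer if and only if $\rho_c=0$, and the minimizer is then $\bar P$.
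\item If $d\le2$, then for all $(\rho_0,\rho_1)\in\OO$ we have $\rho_c=0$, and $u^{\bar\theta}$ is bounded on $[0,1]\times\T^d$.
\item If $d\ge3$, there is a smooth probability density $\sigma$ with the following property. For each continuous $\rho_0>0$, there is a smooth $\rho_*>0$ such that
\[
\text{the pair }(\rho_0,\rho_*+L\sigma)\text{ has condensate }L\sigma\text{ for every }L\ge0 .
\]
Given $\alpha<1$, if $L$ is large enough, then $|\rho_c|>\alpha|\rho_1|$ on a whole neighborhood of this pair in $\OO$.
\end{enumerate}
\end{Thm}

\begin{Rem}
The third point describes a saturation, as in the ideal Bose gas or the zero-range process \cite{GSS03}. Once the final density has reached $\rho_*$, the law $\bar P$ no longer changes, and all the added mass goes to the condensate. The uncondensed phase also has nonempty interior in every dimension; see Remark~\ref{rem:open}.
\end{Rem}

\section{A formal argument about the role of the dimension}

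This section is not used in the proofs. The function $u^\theta$ solves the FKPP equation
\begin{equation}\label{FKPP}
\partial_tu=\tfrac\nu2\Delta u+F(u),\qquad u(0)=e^\theta,
\end{equation}
which blows up when $\theta$ is large. The domain of the concave functional $D$ therefore has a boundary. At an interior maximizer the derivative $\rho_1-\Pi(\theta)$ vanishes, and there is no condensate.

A maximizer can lie on the boundary only if the slope of $D$ is finite there. This means that the mean size $m(x)$ of the family of an ancestor at $x$, under $P^{\theta,x}$, must be integrable. If $u^\theta$ blows up at time $1$ at a nondegenerate point $x_*$, the usual profile of the semilinear heat equation \cite{BK94,MZ97} suggests that $m(x)\approx|x-x_*|^{-2}$, up to logarithms. This is integrable exactly when $d\ge3$.

Two things have to be proved. For $d\le2$, every kind of blow-up must be excluded, including blow-up before time $1$. For $d\ge3$, the bound on $m$ must survive all small perturbations of $\theta$.

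\section{Overview of the contributions of the article}

\paragraph{Objects of interest and preliminary results}
We prove a pointwise inequality which controls $|\nabla\log u|^2$ by the mean family size. We then record the duality formula in the form we need. The dual problem is that of \cite{BL}. Abstractly, minimizing sequences of entropy problems converge to a generalized projection which may violate the constraint; this is due to Csisz\'ar \cite{Csi75,Csi84} and was developed by L\'eonard \cite{Leo10}. That theory does not say whether the constraint is violated in a given model, nor whether the multiplier is continuous.

\paragraph{Existence of the potential: a proof by Sinkhorn iterations}
For $d\le2$, the Moser--Trudinger inequality turns a bound on the mean family size into a bound on $u$. This gives the geometric convergence of a damped Sinkhorn algorithm, and with it the existence of a minimizer. A barrier extends the construction of the potential to all dimensions.

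Convergent Sinkhorn algorithms were known when the number of particles cannot grow, as with killing \cite{CGP22} or regime switching \cite{EKRW26}. The solver of \cite{YWYZZ26} for \eqref{BS} is an approximation, which replaces the growth penalization by a quadratic one. Cao, Ren and Tan \cite{CRT26} study transport by controlled branching diffusions with a fixed offspring law. Under a coercivity assumption they obtain a primal optimizer, and a measurable dual optimizer with extended real values. Their problem differs from \eqref{BS}, where the offspring law is also optimized.

\paragraph{Condensation in dimension three and higher}
We build the condensate from a stable blow-up solution of \eqref{FKPP}. Stable single-point blow-up is classical \cite{MZ97,NZ14}. We need a bound on the linearized equation on the torus that is uniform in a neighborhood of the datum, and we prove it from scratch in Appendix~\ref{app}.

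\paragraph{Additional results: conditioning, regularity of optimal transport}
We justify the large deviation interpretation proposed in \cite{BL}, and show that the condensate is the mass of the giant families. We also prove that RUOT has a unique and smooth solution for smooth positive marginals when $d\le2$.

\chapter{Objects of interest and preliminary results}

This chapter collects the estimates on the FKPP equation and on the entropy that hold in every dimension.

\section{Notations}

After dilating the torus we assume $\nu=2$. The Lebesgue measure is normalized to have mass one, and $\tau_t=e^{t\Delta}$. Constants $c,C>0$ change from line to line and may always depend on $d$, $\nu$ and $\Phi$.

We use two standard facts about a nonnegative solution of $\partial_ty=\Delta y+Vy+f$, where $V\ge-\lambda$ and $f\ge0$. For $0\le s<t\le1$,
\begin{equation}\label{low}
y(t)\ge e^{-\lambda}\tau_{t-s}\,y(s).
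\end{equation}
If $V$ and $f$ are bounded in $C^n(\T^d)$ on $[s,t]$, with $n\ge0$, then
\begin{equation}\label{up}
\|y(t)\|_{C^{n+1}}\le C\big(1+\|y(s)\|_1\big),
\end{equation}
where $C$ depends on that bound, on $n$ and on $t-s$.

\section{The FKPP equation and the mean family size}

Conditioning on the first branching time and truncating the genealogy shows that $u^\theta$ is the minimal nonnegative solution of
\begin{equation}\label{duh}
u(t)=e^{-\lambda t}\tau_te^\theta+\int_0^te^{-\lambda(t-s)}\tau_{t-s}\Phi(u(s))\,ds ;
\end{equation}
see \cite{McK75} and \cite[Sections 2.3 and 3.3]{BL}. Hence $u^\theta$ is the classical solution of \eqref{FKPP} as long as the latter exists. It satisfies \eqref{low} even where it is infinite. By H\"older's inequality, $\theta\mapsto\log u^\theta(t,x)$ is convex. Let
\[
\A=\{\theta\in C(\T^d)\ :\ u^\theta\text{ is bounded on }[0,1]\times\T^d\}.
\]
This set is convex and open, and $\theta\mapsto u^\theta$ is smooth on it. It contains $0$, as well as every continuous function lying below one of its elements. In particular $\theta-a\in\A$ whenever $\theta\in\overline\A$ and $a>0$.

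For $\theta\in\A$ we set
\[
m^\theta=\partial_a\log u^{\theta+a}\big|_{a=0},\qquad W^\theta=u^\theta m^\theta .
\]
Then $m^\theta(1,x)=\E_{P^{\theta,x}}|M_1|$ is the mean family size, and $W^\theta$ solves $\partial_tW=\Delta W+F'(u)W$ with $W(0)=e^\theta$.

\begin{Lem}\label{ham}
For every $K$ there are $t_0\in(0,\frac12]$ and $C$ such that the following holds. If $\theta\in\A$ satisfies $\theta\le K$ and $\|\theta\|_1\le K$, then $u\le C$ on $[0,t_0]\times\T^d$, and
\begin{equation}\label{key}
|\nabla\log u|^2+u^{p-1}\le C(1+m)\qquad\text{on }[t_0,1]\times\T^d .
\end{equation}
\end{Lem}

\begin{proof}
Comparison with the ODE $\dot u=F(u)$ gives $t_0$ and the first bound. By \eqref{up}, $u(t_0)$ is bounded in $C^1$. Since $\int e^\theta\ge e^{-K}$, \eqref{low} gives $u(t_0)\ge c$ and $W(t_0)\ge c$. Thus $m(t_0)\ge c$.

The function $\phi=\log u$ solves $\partial_t\phi=\Delta\phi+\mathcal H$, where
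\[
\mathcal H=|\nabla\phi|^2+f(\phi),\qquad f(\phi)=\sum_kq_ke^{(k-1)\phi}-\lambda .
\]
Let $\mathcal L=\partial_t-\Delta-2\nabla\phi\cdot\nabla-f'(\phi)$. Since $f$ is convex,
\[
\mathcal Lm=0,\qquad\mathcal L\mathcal H=-2|\nabla^2\phi|^2-f''(\phi)|\nabla\phi|^2\le0 .
\]
We have $\mathcal H\le Cm$ at time $t_0$, hence on $[t_0,1]$ by the maximum principle. It remains to use $f(\phi)\ge q_pu^{p-1}-\lambda$.
\end{proof}

From now on we fix the exponent $\ell=p(d+2)$.

\begin{Lem}\label{crit}
If $\theta\in\A$, $\theta\le K$ and $\int_0^1\!\int(u^\theta)^\ell\le K$, then $u^\theta\le C(K)$.
\end{Lem}

\begin{proof}
The source $\Phi(u)$ is bounded in $L^{d+2}([0,1]\times\T^d)$. The heat kernel belongs to the dual space $L^{(d+2)/(d+1)}$. Apply H\"older's inequality in \eqref{duh}.
\end{proof}

\section{The entropy functional and duality}

Let $U_n$ be the law of the sum of $n$ independent uniform Dirac masses, and $R^x_1$ the law of $M_1$ under $R^x$. Take $n=n_0$, or $n=1+j(p-1)$ with $j\ge0$. With positive probability there are $n$ particles at time $\frac12$ and no later branching. The heat kernel at time $\frac12$ is bounded below, so
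\begin{equation}\label{minor}
R^x_1\ge c_nU_n\qquad\text{for all }x .
\end{equation}

\begin{Lem}\label{cheap}
Let $\beta$ be a measurable density with $0\le\beta\le K$ and $|\beta|\ge n_0$. There is a kernel $(Q^x)$ such that $\E_{Q^x}[M_1]=\beta$ and $H(Q^x|R^x)\le C(K)$ for all $x$.
\end{Lem}

\begin{proof}
Fix $n>K+1$ as in \eqref{minor}. Draw a number in $\{n_0,n\}$ with mean $|\beta|$, and then this many independent points of law $\beta/|\beta|$. The law $Q_1$ of the configuration has intensity $\beta$, and by \eqref{minor}
\[
H(Q_1|R^x_1)\le C+\int\beta\log\beta-|\beta|\log|\beta|\le C(K).
\]
Take $Q^x=\frac{dQ_1}{dR_1^x}(M_1)\,R^x$.
\end{proof}

The next lemma is proved by perturbing the final marginal, a device also used in \cite{CRT26}.

\begin{Lem}\label{coer}
For all $\theta\in C(\T^d)$ we have $D(\theta)\le C-c\|\theta\|_1$. The constants are locally uniform in $(\rho_0,\rho_1)\in\OO$.
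\end{Lem}

\begin{proof}
Choose $\delta\in(0,1)$ with $(1-\delta)|\rho_1|\ge n_0|\rho_0|$. Apply Lemma~\ref{cheap} to $\beta=(1+\delta\operatorname{sign}\theta)\rho_1/|\rho_0|$. The entropy inequality gives $\log u^\theta(1,x)\ge\cg\theta,\beta\cd-C$. Integrating against $\rho_0$ yields $D(\theta)\le C-\delta\cg|\theta|,\rho_1\cd$.
\end{proof}

For nonnegative measures $\rho_0,\rho_1$, consider the problem with one ancestor,
\[
I(\rho_0,\rho_1)=\inf\Big\{\int H(Q^x|R^x)\,\rho_0(dx)\ :\ \int\E_{Q^x}[M_1]\,\rho_0(dx)=\rho_1\Big\}.
\]
Suppose $D(\theta)$ is finite. Since $\log u^\theta(1)$ is bounded below, it is then $\rho_0$-integrable. The chain rule for entropy shows that every competitor $P$ in \eqref{BS}, with initial law $P_0$, satisfies
\begin{equation}\label{pyth}
H(P|R)=H(P_0|R_0)+D(\theta)+H(P\,|\,P_0\otimes P^\theta).
\end{equation}
The same computation for kernels gives $D(\theta)\le I$.

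\begin{Prop}\label{dual}
The function $I$ is continuous on $\OO$, and there $I=\sup_\A D=\sup_{C(\T^d)}D$. The value of \eqref{BS} is $\Init+I$.
\end{Prop}

\begin{proof}
\step{1}{Lower semi-continuity at points of $\OO$}
The cost of a kernel is the relative entropy of $\int Q^x\rho_0(dx)$ with respect to $\int R^x\rho_0(dx)$. By joint convexity of the entropy, $I$ is convex and positively homogeneous in $\rho=(\rho_0,\rho_1)$. Averaging translates of a competitor gives $I(\tau_s\rho)\le I(\rho)$. Lemma~\ref{cheap}, with $\beta=\rho_1/|\rho_0|$, shows that $I$ is locally bounded on the open convex set $\OO$. It is therefore continuous there.

If $\rho^n\rightharpoonup\rho\in\OO$ weakly, then $\tau_s\rho^n\to\tau_s\rho$ uniformly. So $I(\tau_s\rho)\le\liminf I(\rho^n)$. Letting $s\to0$ shows that $I$ is weakly lower semi-continuous at $\rho$.

\step{2}{The dual problem}
By the Fenchel--Moreau theorem and homogeneity, $I(\rho)$ is the supremum of $\cg\xi,\rho_0\cd+\cg\theta,\rho_1\cd$ over the continuous $(\xi,\theta)$ whose linear form lies below $I$. Test such a pair with the initial measure $\delta_x$ and with $Q^x$ proportional to $\mathbf 1_{|M_1|\le n}e^{\cg\theta,M_1\cd}R^x$. As $n\to\infty$ we get $\xi+\log u^\theta(1)\le0$. Thus $u^\theta(1)$ is bounded, and the pair has value at most $D(\theta)$.

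We now mollify, as in \cite[Section 3.3]{BL}. By \eqref{low}, $\sup_t\|u^\theta(t)\|_1<\infty$. Jensen's inequality and translation invariance give $u^{\tau_s\theta}(t)\le\tau_su^\theta(t)$. Hence $\tau_s\theta\in\A$ and $\theta\in\overline\A$. Finally, by monotonicity,
\begin{equation}\label{shift}
D(\theta-a)\ge D(\theta)-a|\rho_1|,\qquad a>0 .
\end{equation}
This proves $I\le\sup_\A D$, and we already know that $D\le I$.

\step{3}{The value of \eqref{BS}}
It is at least $\Init+I$, by \eqref{pyth}. Conversely, draw $M_0$ from $\bar P_0$ and let the ancestors evolve independently with a kernel $Q$. The resulting law has entropy at most $\Init+\int H(Q^x|R^x)\rho_0(dx)$.
\end{proof}

\chapter{Existence of the potential: a proof by Sinkhorn iterations}

In this chapter we construct $\bar\theta$ and prove the first two points of Theorem~\ref{main}. We state the algorithm first, then prove the estimate specific to $d\le2$, and then establish convergence.

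\section{Statement of the result}

For $\eps\in[0,1]$ and $\theta\in\A$, let
\[
D_\eps(\theta)=D(\theta)-\frac\eps\ell\int_0^1\!\!\int(u^\theta)^\ell .
\]
This functional is concave, because $u^\theta$ is log-convex in $\theta$. With $u=u^\theta$, solve the linear equation
\begin{equation}\label{adj}
\partial_tw=\Delta w+F'(u(1-t))\,w+\eps\,u(1-t)^{\ell-1},\qquad w(0)=\frac{\rho_0}{u(1)},
\end{equation}
and put $\Pi_\eps(\theta)=e^\theta w(1)$. The derivative $W^h$ of $u^\theta$ in a direction $h$ solves the linearized FKPP equation with datum $he^\theta$. Differentiating $\int W^h(1-t)w(t)$ in $t$ shows that
\[
D_\eps'(\theta)=\rho_1-\Pi_\eps(\theta).
\]
In particular $\Pi_0=\Pi$ on $\A$.

\paragraph{The algorithm}
Start from $\theta_0=0$. Given $\theta_n\in\A$, do the following.
\begin{enumerate}
\item Compute $h_n=\log(\rho_1/\Pi_\eps(\theta_n))$ and $J_n=\cg h_n,\rho_1-\Pi_\eps(\theta_n)\cd\ge0$.
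\item Let $\gamma_n$ be the largest $\gamma\in\{1,\frac12,\frac14,\dots\}$ such that $\theta_n+\gamma h_n\in\A$ and $D_\eps(\theta_n+\gamma h_n)\ge D_\eps(\theta_n)+\gamma J_n/2$.
\item Set $\theta_{n+1}=\theta_n+\gamma_nh_n-a_n$, where $a_n\ge0$ is the smallest constant for which $|\Pi_\eps(\theta_{n+1})|\le|\rho_1|$.
\end{enumerate}
If $w_n$ is the solution of \eqref{adj} for $\theta_n$, the update reads
\begin{equation}\label{iter}
\theta_{n+1}=(1-\gamma_n)\theta_n+\gamma_n\log\frac{\rho_1}{w_n(1)}-a_n .
\end{equation}

\begin{Thm}\label{sink}
Let $(\rho_0,\rho_1)\in\OO$. Suppose that $\eps>0$, or that $\eps=0$ and $d\le2$. The algorithm is well defined, $\inf_n\gamma_n>0$, and for some constants depending on $\eps$,
\[
\|\theta_n-\bar\theta_\eps\|_\infty\le Ce^{-cn}.
\]
The limit $\bar\theta_\eps\in\A$ is the unique maximizer of $D_\eps$, and $\Pi_\eps(\bar\theta_\eps)=\rho_1$. Moreover, in every dimension there are $C,\kappa>0$ such that $\|\bar\theta_\eps-\bar\theta\|_\infty\le C\eps^\kappa$ for all $\eps\in(0,1]$.
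\end{Thm}

\begin{Rem}
Without branching, and with $\eps=0$ and $\gamma_n=1$, \eqref{iter} is Sinkhorn's iteration. Here the two heat flows are replaced by \eqref{FKPP} and \eqref{adj}, so no time symmetry is needed. The damping is in the spirit of generalized iterative scaling \cite{DR72}, and the step size is chosen by Armijo's rule. Obtaining a geometric rate from uniform bounds and strong concavity follows Carlier \cite{Car22}. We do not discuss the discretization of the two equations.
\end{Rem}

\section{The a priori estimate in dimensions one and two}

\begin{Prop}\label{apriori}
Let $d\le2$ and $\theta\in\A$. If $\theta\le K$, $\|\theta\|_1\le K$ and $\int m^\theta(1)\le K$, then $u^\theta\le C(K)$ on $[0,1]\times\T^d$.
\end{Prop}

\begin{proof}
\step{1}{Integrability at the final time}
By \eqref{key}, the function $\phi=\log u(1)$ satisfies $\|\nabla\phi\|_2\le C$ and $\int\phi\le\int u(1)^{p-1}\le C$. For $d\le2$, the Moser--Trudinger inequality \cite{Mos71} gives
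\[
\int e^{\psi}\le C\exp\Big(\int\psi+C\|\nabla\psi\|_2^2\Big),\qquad\psi\in H^1(\T^d).
\]
Thus $u(1)$ is bounded in $L^r$ for every $r<\infty$. For $b\in(0,1)$, H\"older's inequality yields
\[
\int W(1)^b\le\Big(\int m(1)\Big)^b\Big(\int u(1)^{b/(1-b)}\Big)^{1-b}\le C_b .
\]

\step{2}{Going back in time}
Given $s\in(0,1]$, cut the torus into equal cubes $B$ of side comparable to $\sqrt s$. By \eqref{low}, $W(1)\ge c|B|^{-1}\int_BW(1-s)$ on $B$. The function $z\mapsto z^b$ is subadditive, so
\[
C_b\ge c\sum_B|B|^{1-b}\Big(\int_BW(1-s)\Big)^b\ge c\,s^{d(1-b)/2}\Big(\int W(1-s)\Big)^b .
\]
Choose $b$ such that $d(1-b)/b=1/\ell$. We obtain $\int W(1-s)\le Cs^{-1/(2\ell)}$.

\step{3}{Conclusion}
Multiplying \eqref{key} by $u$ gives $4|\nabla\sqrt u|^2+u^p\le C(u+W)$. As $p\ge2$, it follows that $|\nabla\sqrt u|^2+u\le C(1+W)$ on $[t_0,1]$. The embedding $H^1\subset L^{2\ell}$, valid for $d\le2$, gives
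\[
\|u(t)\|_\ell\le C\Big(1+\int W(t)\Big)\le C(1-t)^{-1/(2\ell)},\qquad t_0\le t<1 .
\]
Since $u$ is bounded on $[0,t_0]$, we get $\int_0^1\!\int u^\ell\le C$. Lemma~\ref{crit} concludes.
\end{proof}

\section{Proof of Theorem~\ref{sink}, the convergence of the iterates}

\step{1}{The algorithm is well defined}
The set $\A$ is open and $D_\eps'(\theta_n)[h_n]=J_n$. So $\gamma_n$ exists if $J_n>0$, while $h_n=0$ if $J_n=0$. The concave function $a\mapsto D_\eps(\theta-a)$ has derivative $|\Pi_\eps(\theta-a)|-|\rho_1|$, and it tends to $-\infty$ by Lemma~\ref{coer}. Hence $a_n$ exists and maximizes this function on $[0,\infty)$, for $\theta=\theta_n+\gamma_nh_n$. Therefore
\begin{equation}\label{ascent}
D_\eps(\theta_{n+1})\ge D_\eps(\theta_n)+\gamma_nJ_n/2,\qquad D_\eps(\theta_n)\ge D_\eps(0)\ge-1 .
\end{equation}

\step{2}{Bounds that do not depend on $\eps$}
Let $\theta\in\A$ satisfy $D_\eps(\theta)\ge-1$. Lemma~\ref{coer} bounds $\|\theta\|_1$ and $\eps\int_0^1\!\int u^\ell$. It follows that $\cg\log u(1),\rho_0\cd\le C$. By Jensen's inequality and \eqref{low},
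\begin{equation}\label{unif}
\int\frac{\rho_0}{u(1)}\ge c,\qquad\int\frac{\rho_0}{u(1)^2}\ge c,\qquad u(1)\ge c,\qquad w(1)\ge c .
\end{equation}
These constants are locally uniform in the marginals. As $a_n\ge0$, induction in \eqref{iter} gives $\theta_n\le C$.

\step{3}{The iterates stay away from blow-up}
From here on the constants may depend on $\eps$. If $\eps>0$, Lemma~\ref{crit} gives $u^{\theta_n}\le C$. If $\eps=0$ and $d\le2$, then for $n\ge1$,
\[
\min\rho_0\int m^{\theta_n}(1)\le|\Pi(\theta_n)|\le|\rho_1| ,
\]
and Proposition~\ref{apriori} gives the same bound.

By \eqref{up} and \eqref{unif}, $\log w_n(1)$ is bounded in $C^1$. Put $\pi_n=\prod_{j<n}(1-\gamma_j)$ and $\psi_n=\theta_n-(1-\pi_n)\log\rho_1$. Then
\[
\psi_{n+1}=(1-\gamma_n)\psi_n-\gamma_n\log w_n(1)-a_n ,
\]
so $\|\nabla\psi_n\|_\infty\le C$. Together with the $L^1$ bound, this bounds $\psi_n$ in $C^1$. Consequently all iterates lie in a closed convex subset of $\A$ of the form
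\[
\mathcal B=\{\theta:\|\theta\|_\infty\le K,\ u^\theta\le K\}.
\]

\step{4}{Two-sided bounds on the Hessian}
Let $\theta\in\A$ satisfy $\|\theta\|_\infty\le K$ and $D(\theta)\ge-1$. By \eqref{minor}, the law of $M_1$ under $P^{\theta,x}$ dominates both $cU_1/u(1,x)$ and $cU_p/u(1,x)$. A variance is half the mean square difference of two independent copies. So, with $Y_0,\dots,Y_p$ independent and uniform,
\[
\operatorname{Var}_{P^{\theta,x}}\cg h,M_1\cd\ge\frac c{u(1,x)^2}\,\E\Big[\Big(h(Y_0)-\sum_{i=1}^ph(Y_i)\Big)^2\Big]\ge\frac{c\,\|h\|_2^2}{u(1,x)^2}.
\]
We used that the expectation equals $(p+1)\operatorname{Var}h(Y_0)+(p-1)^2(\int h)^2$. Integrating against $\rho_0$ and using \eqref{unif} with $\eps=0$, we get
\begin{equation}\label{strong}
-D_\eps''(\theta)[h,h]\ge-D''(\theta)[h,h]\ge c(K)\|h\|_2^2 .
\end{equation}

For the opposite bound, Gronwall's lemma provides $r>0$ such that $u^{\theta+2r}\le2K$ for all $\theta\in\mathcal B$. Let $\|\theta'-\theta\|_\infty\le r$. We have $\cg h,M_t\cd^2\le|M_t|\cg h^2,M_t\cd$ and $|M_t|\le e^{r|M_t|}/r$. Hence the second derivative of $u(t,x)$ at $\theta'$ in the direction $h$ satisfies
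\[
u''=\E_{R^x}\big[\cg h,M_t\cd^2e^{\cg\theta',M_t\cd}\big]\le r^{-1}\E_{R^x}\big[\cg h^2,M_t\cd e^{\cg\theta+2r,M_t\cd}\big]\le C\,\tau_t(h^2)(x).
\]
The last inequality holds because the middle term solves the linearized equation at $\theta+2r$, whose potential is bounded. Also $(u')^2\le uu''$ by Cauchy--Schwarz, and $c\le u\le C$. Therefore
\begin{equation}\label{smooth}
-D_\eps''(\theta')[h,h]\le C\|h\|_2^2 .
\end{equation}

\step{5}{Convergence}
The functions $h_n$ are uniformly bounded, and $\Pi_\eps(\theta_n)=\rho_1e^{-h_n}$. So $J_n$, $\|h_n\|_2^2$ and $\|D_\eps'(\theta_n)\|_2^2$ are comparable. By \eqref{smooth}, whenever $\gamma\|h_n\|_\infty\le r$,
\[
D_\eps(\theta_n+\gamma h_n)\ge D_\eps(\theta_n)+\gamma J_n-C\gamma^2J_n .
\]
This proves $\gamma_n\ge c$. For $j\ge n$, \eqref{strong} on the segment $[\theta_n,\theta_j]$ gives
\[
0\le D_\eps(\theta_j)-D_\eps(\theta_n)\le C\sqrt{J_n}\,\|\theta_j-\theta_n\|_2-c\|\theta_j-\theta_n\|_2^2 .
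\]
It follows that $\|\theta_j-\theta_n\|_2^2\le CJ_n$. It also follows that $g_n=\lim_jD_\eps(\theta_j)-D_\eps(\theta_n)$ is at most $CJ_n$. By \eqref{ascent}, $J_n\le C(g_n-g_{n+1})$. Hence $g_n$ and $J_n$ decay geometrically, and $\theta_n$ converges geometrically in $L^2$.

Since $\pi_n\le(1-c)^n$, the same is true of $\psi_n$. The interpolation inequality
\begin{equation}\label{interp}
\|\psi\|_\infty\le C\|\psi\|_{W^{1,\infty}}^{d/(d+2)}\|\psi\|_2^{2/(d+2)}
\end{equation}
gives geometric convergence in the uniform norm. The limit $\bar\theta_\eps\in\mathcal B$ is a critical point of $D_\eps$. By concavity and \eqref{strong}, it is the unique maximizer.\qed

\section{Removing the barrier, and proof of the first two points of Theorem~\ref{main}}

\step{1}{Compactness}
The bounds \eqref{unif} apply to $\bar\theta_\eps=\log\rho_1-\log w(1)$. Thus $\bar\theta_\eps\le C$ and $\|\bar\theta_\eps\|_1\le C$, uniformly in $\eps$. By Lemma~\ref{ham}, the coefficients of \eqref{adj} are bounded on $[1-t_0,1]$. By \eqref{low},
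\[
|\rho_1|=\int e^{\bar\theta_\eps}w(1)\ge c\int w(1-t_0).
\]
Now \eqref{up} and \eqref{unif} give
\begin{equation}\label{lip}
\|\bar\theta_\eps-\log\rho_1\|_{C^1}\le C,
\end{equation}
uniformly in $\eps$ and locally uniformly in the marginals.

\step{2}{Existence, uniqueness and continuity of the potential}
Let $\bar\theta\in\overline\A$ be a uniform limit point of $\bar\theta_\eps$ as $\eps\to0$. By Fatou's lemma, $D$ is upper semi-continuous, jointly in $\theta$ and the marginals. For $\theta\in\A$ we have $D(\bar\theta_\eps)\ge D_\eps(\bar\theta_\eps)\ge D_\eps(\theta)\to D(\theta)$. So $D(\bar\theta)=I$ by Proposition~\ref{dual}.

If $\theta$ is another maximizer, the equality case in H\"older's inequality shows that $\cg\theta-\bar\theta,M_1\cd$ is $R^x$-a.s.\ constant for some $x$. By \eqref{minor} with $n=1$, the function $\theta-\bar\theta$ is constant. By \eqref{minor} with $n=p$, this constant is zero.

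Suppose the marginals converge in $\OO$. The potentials are relatively compact by \eqref{lip}. Any limit point is a maximizer, because $I$ is continuous and $D$ is upper semi-continuous. This proves continuity.

\step{3}{The rate in $\eps$}
Fix $t\ge t_0$ and $x$, and let $y(a)=u^{\bar\theta-a}(t,x)$ for $a\in(0,1]$. This function is nonincreasing. By \eqref{key}, $(y^{1-p})'\ge c$ wherever $y$ exceeds a fixed constant. Integrating from $0$ gives $y(a)\le Ca^{-1/(p-1)}$. So $u^{\bar\theta-a}\le C/a$ on $[0,1]\times\T^d$, and by \eqref{shift}
\[
D(\bar\theta_\eps)\ge D_\eps(\bar\theta-a)\ge I-a|\rho_1|-C\eps a^{-\ell}.
\]
With $a=\eps^{1/(\ell+1)}$ we find $I-D(\bar\theta_\eps)\le C\eps^{1/(\ell+1)}$. Since $D\le I$ at the midpoint of $\bar\theta_\eps$ and $\bar\theta_{\eps'}$, \eqref{strong} gives
\[
c\|\bar\theta_\eps-\bar\theta_{\eps'}\|_2^2\le2I-D(\bar\theta_\eps)-D(\bar\theta_{\eps'}).
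\]
Let $\eps'\to0$ and use \eqref{interp} and \eqref{lip}. This completes the proof of Theorem~\ref{sink}.

\step{4}{The primal problem}
Let $P^n$ be a minimizing sequence for \eqref{BS}. By \eqref{pyth} with $\theta=\bar\theta$ and Proposition~\ref{dual},
\[
H(P_0^n|R_0)\to\Init,\qquad H(P^n\,|\,P_0^n\otimes P^{\bar\theta})\to0 .
\]
The static constraint is convex, so $H(P_0^n|\bar P_0)\le H(P_0^n|R_0)-\Init$ by Csisz\'ar's inequality \cite{Csi75}. Pinsker's inequality then shows that $P^n\to\bar P$ in total variation. By Fatou's lemma, $\Pi(\bar\theta)=\E_{\bar P}[M_1]\le\rho_1$.

A minimizer must equal $\bar P$, which forces $\rho_c=0$. Conversely, if $\rho_c=0$, then $\bar P$ is a competitor and \eqref{pyth} shows that it is optimal. This proves the first point of Theorem~\ref{main}.

If $d\le2$, Theorem~\ref{sink} with $\eps=0$ provides $\bar\theta_0\in\A$, which maximizes $D$ and satisfies $\Pi(\bar\theta_0)=\rho_1$. Hence $\bar\theta=\bar\theta_0$, and the second point follows.\qed

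\begin{Rem}\label{rem:open}
In any dimension, $\bar\theta\in\A$ implies $D'(\bar\theta)=0$, that is, $\rho_c=0$. This is an open condition on the marginals. It holds for constant marginals: by uniqueness $\bar\theta$ is constant, so $u^{\bar\theta}$ is constant in space, and it is bounded by \eqref{low}.
\end{Rem}

\chapter{Condensation in dimension three and higher}

We now prove the third point of Theorem~\ref{main}. We pick a boundary point $\theta_*$ of $\A$ near which $D$ has bounded slope, and we add to $\Pi(\theta_*)$ a multiple of an outer normal to $\A$.

\section{Statement of the blow-up estimate}

The following result is proved in Appendix~\ref{app}.

\begin{Prop}\label{blow}
Let $d\ge3$. There are a smooth function $\theta_*$, an open ball $\mathcal N\subset C(\T^d)$ centered at $\theta_*$, and a constant $C_*$ such that:
\begin{enumerate}
\item $\theta_*$ is the limit in $C^\infty$ of functions $\theta_j\in\A$ with $\max u^{\theta_j}(1)\to+\infty$;
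\item $\int m^\theta(1)\le C_*$ for all $\theta\in\mathcal N\cap\A$.
\end{enumerate}
\end{Prop}

\section{Proof of the third point of Theorem~\ref{main}}

\step{1}{Smoothness of final intensities}
Let $\theta$ range over a subset of $\A$ that is bounded in $C^\infty$, and let $\beta$ be a nonnegative measure. Then
\[
\int\E_{P^{\theta,x}}[M_1]\,\beta(dx)=e^\theta w(1),
\]
where $w$ solves \eqref{adj} with $\eps=0$ and $w(0)=\beta/u(1)$. On $[0,t_0]$, the functions $u^\theta$ are bounded in $C^\infty$. By \eqref{low}, $\int w(1-t_0)\le C\int e^\theta w(1)$. So \eqref{up} shows that such intensities are bounded in $C^\infty$ as soon as their masses are bounded.

\step{2}{The mass of $\Pi$ near $\theta_*$}
Let $\theta\in\mathcal N\cap\overline\A$. For small $a>0$ we have $\theta-a\in\mathcal N\cap\A$. By \eqref{key} and monotone convergence, $u^\theta(1)\in L^{p-1}$, so $D(\theta)$ is finite.

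Wherever $u^\theta(1,x)<\infty$, monotone convergence shows that $\E_{P^{\theta-a,x}}[M_1]\to\E_{P^{\theta,x}}[M_1]$ as $a\downarrow0$. The masses $m^{\theta-a}(1,x)$ increase, by convexity in $a$. It follows that $\Pi(\theta-a)\rightharpoonup\Pi(\theta)$ and
\begin{equation}\label{sat}
|\Pi(\theta)|\le C_*\max\rho_0\qquad\text{for all }\theta\in\mathcal N\cap\overline\A .
\end{equation}

Set $\rho_*=\Pi(\theta_*)$. It is smooth by Step 1, and strictly positive by \eqref{minor} with $n=1$. If $q_0=0$, then $|M_1|\ge1$, with strict inequality with positive probability. So in all cases $(\rho_0,\rho_*)\in\OO$.

\step{3}{A smooth outer normal}
Let $x_j$ be a maximum point of $u^{\theta_j}(1)$, and let $\sigma_j$ be $\E_{P^{\theta_j,x_j}}[M_1]$ divided by its mass. By Step 1, a subsequence converges to a smooth probability density $\sigma$. For $\theta\in\A$, convexity gives
\[
m^{\theta_j}(1,x_j)\,\cg\theta-\theta_j,\sigma_j\cd\le\log u^\theta(1,x_j)-\log u^{\theta_j}(1,x_j).
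\]
The right-hand side is negative for large $j$. Therefore $\cg\theta-\theta_*,\sigma\cd\le0$ for all $\theta\in\A$.

\step{4}{Conclusion}
Take $\rho_1=\rho_*+L\sigma$. For $\theta\in\A$, Jensen's inequality under $P^{\theta_*,x}$ gives
\[
D(\theta)\le D(\theta_*)+\cg\theta-\theta_*,\rho_1-\rho_*\cd=D(\theta_*)+L\cg\theta-\theta_*,\sigma\cd\le D(\theta_*).
\]
By Proposition~\ref{dual} and uniqueness, $\bar\theta=\theta_*$. The condensate is thus $L\sigma$.

Finally, suppose $(1-\alpha)L>C_*\max\rho_0$. By continuity, the potential of any nearby pair $(\rho_0',\rho_1')$ lies in $\mathcal N\cap\overline\A$. By \eqref{sat}, its condensate has mass at least $|\rho_1'|-C_*\max\rho_0'$. This exceeds $\alpha|\rho_1'|$ if the pair is close enough.\qed

\chapter{Additional results: conditioning, regularity of optimal transport}

We give the meaning of the condensate for the particle system, and a consequence of Theorem~\ref{main} for RUOT. The two sections are independent.

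\section{The conditioned particle system}

Let $(\rho_0,\rho_1)\in\OO$ with $|\rho_0|=1$, and let $R=\int R^xdx$, so that $\bar P=\int P^{\bar\theta,x}\rho_0(x)dx$. Consider independent families $M^1,\dots,M^N$ of law $R$. Fix a distance that metrizes weak convergence. Let $A_{N,\delta}$ be the event that $\frac1N\sum_iM^i_t$ is within $\delta$ of $\rho_t$ for $t=0$ and $t=1$. We write $Z_N\leadsto z$ if, for all $\eta>0$,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}R^{\otimes N}\big(|Z_N-z|>\eta\ \big|\ A_{N,\delta}\big)=0 .
\]

\begin{Thm}\label{gibbs}
For every bounded measurable functional $\Gamma$, we have $\frac1N\sum_i\Gamma(M^i)\leadsto\E_{\bar P}[\Gamma]$. For every $\varphi\in C(\T^d)$ and $K>0$,
\[
\frac1N\sum_i\cg\varphi,M^i_1\cd\mathbf 1_{|M^i_1|>K}\leadsto z_K,\qquad\text{where }\lim_{K\to\infty}z_K=\cg\varphi,\rho_c\cd .
\]
\end{Thm}

\begin{Rem}
On $A_{N,\delta}$, only a fraction $O(1/K)$ of the families has more than $K$ members. For $d\le2$ they carry a mass that vanishes as $K\to\infty$. For $d\ge3$ they can carry almost the whole population. We do not prove that the condensate consists of a single family. The first assertion is a conditional limit theorem of the type in \cite{Csi84,Leo10}, and we prove it by the usual change of measure.
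\end{Rem}

\begin{proof}
Let $I_0=H(\rho_0|\Leb)+I$, the value of \eqref{BS}. For any competitor $P$, the law of large numbers gives $P^{\otimes N}(A_{N,\delta})\to1$. Moreover,
\[
NH(P|R)\ge-P^{\otimes N}(A_{N,\delta})\log R^{\otimes N}(A_{N,\delta})-\log2 .
\]
Hence $R^{\otimes N}(A_{N,\delta})\ge e^{-NI_0-o(N)}$.

For $a>0$, let $P_a=\int P^{\bar\theta-a,x}\rho_0(x)dx$. Then
\[
\log\frac{dP_a}{dR}=\cg\log\rho_0-\log u^{\bar\theta-a}(1),M_0\cd+\cg\bar\theta-a,M_1\cd ,
\]
and both test functions are continuous because $\bar\theta-a\in\A$. By \eqref{shift}, on $A_{N,\delta}$ we have
\[
\frac{dP_a^{\otimes N}}{dR^{\otimes N}}\ge\exp\big(N(I_0-a|\rho_1|-\omega_a(\delta))\big),\qquad\text{with }\lim_{\delta\to0}\omega_a(\delta)=0 .
\]
By Scheff\'e's lemma, $P_a\to\bar P$ in total variation as $a\to0$. Assume $|\Gamma|\le1$, and take $a$ so small that $|\E_{P_a}\Gamma-\E_{\bar P}\Gamma|\le\eta/2$ and $a|\rho_1|\le\eta^2/16$. Hoeffding's inequality under $P_a^{\otimes N}$ bounds the conditional probability of a deviation larger than $\eta$ by
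\[
2\exp\big(-N(\eta^2/16-\omega_a(\delta))+o(N)\big).
\]
This proves the first assertion. Applying it to $\Gamma=\cg\varphi,M_1\cd\mathbf 1_{|M_1|\le K}$ gives the second, with $z_K=\cg\varphi,\rho_1\cd-\E_{\bar P}[\Gamma]$.
\end{proof}

\section{Regularity for regularized unbalanced optimal transport}

We restore the diffusivity $\nu$. Let $\Psi$ be the Legendre transform of $\Psi^*(s)=\nu e^{-s/\nu}F(e^{s/\nu})$. The RUOT problem of \cite{BL} is the minimization of
\[
\int_0^1\!\!\int\Big(\frac{|v|^2}2+\Psi(r)\Big)d\rho\qquad\text{under}\qquad\partial_t\rho+\operatorname{div}(\rho v)=\frac\nu2\Delta\rho+r\rho ,
\]
with boundary data $\rho_0,\rho_1$. Here $\Psi$ is superlinear, so every competitor of finite energy has this form \cite[Section 2.2]{BL}.

\begin{Cor}
If $d\le2$ and $(\rho_0,\rho_1)\in\OO$ are smooth, the RUOT problem has a unique solution, and it is smooth on $[0,1]\times\T^d$. With $u=u^{\bar\theta}$, $w$ the solution of \eqref{adj} for $\eps=0$, and $\phi(t)=\nu\log u(1-t)$, it is
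\[
\rho(t)=u(1-t)\,w(t),\qquad v=\nabla\phi,\qquad r=(\Psi^*)'(\phi).
\]
\end{Cor}

\begin{proof}
If $\bar\theta\in C^n$, then $u$ is bounded in $C^n$ on $[0,1]$. By \eqref{up}, $\bar\theta=\log\rho_1-\log w(1)$ is then in $C^{n+1}$. So $\bar\theta$, $u$ and $w$ are smooth. Direct computation shows that the stated triple is a competitor, and that $\partial_t\phi+\frac\nu2\Delta\phi+\frac12|\nabla\phi|^2+\Psi^*(\phi)=0$. Testing with $\phi$, the energy of any competitor $(\rho',v',r')$ equals
\[
\cg\phi(1),\rho_1\cd-\cg\phi(0),\rho_0\cd+\int_0^1\!\!\int\Big(\frac{|v'-\nabla\phi|^2}2+\Psi(r')+\Psi^*(\phi)-r'\phi\Big)d\rho' .
\]
The last term is nonnegative, and vanishes only if $v'=v$ and $r'=r$ hold $\rho'$-a.e. In that case $\rho'=\rho$, by uniqueness for a linear parabolic equation with smooth coefficients.
\end{proof}

\appendix
\chapter{A stable blow-up estimate}\label{app}

We prove Proposition~\ref{blow} with the maximum principle. The aim is a one-sided bound on the profile, of the kind obtained by Friedman and McLeod \cite{FM85} for radial solutions. To dispense with symmetry, we propagate the convexity of a negative power of the solution, in the spirit of Korevaar \cite{Kor83}.

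Let $u_*\ge1$ be the largest root of $F$. The map $G(u)=\int_u^\infty dz/F(z)$ is a decreasing diffeomorphism from $(u_*,\infty)$ onto $(0,\infty)$. If $u>u_*$ solves the FKPP equation, then $v=G(u)$ solves
\begin{equation}\label{veq}
\partial_tv=\Delta v-A(v)|\nabla v|^2-1,\qquad A=F'\circ G^{-1},
\end{equation}
and $u$ blows up when $\min v$ reaches $0$. We have $A'=-FF''$ and $A''=F(FF'')'$, evaluated at $u$. As $u\to\infty$, $v$ is comparable to $u^{1-p}$ and $vA\to p/(p-1)$. So for small $v$,
\begin{equation}\label{coef}
1\le vA\le C,\qquad|v^2A'|+|v^3A''|\le C .
\end{equation}

Let $\omega$ be the fundamental frequency of the torus and $g(x)=-\omega^{-2}\sum_i\cos(\omega x_i)$. Then $\Delta g=-\omega^2g$ and $\nabla^2g\le\Id$, and $0$ is the only minimum point of $g$. Fix a small closed ball $B$ centered at $0$, and a smooth $\chi\ge0$ vanishing on $B$, such that $\nabla^2g>(\frac12-\chi)\Id$ everywhere.

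\begin{Lem}\label{profile}
Let $s>0$ be small enough and $0<\eta\le s^2$. Suppose that $v$ solves \eqref{veq} and
\begin{equation}\label{hyp}
\|v(t_1)-s-\eta g\|_{C^2}<\eta s .
\end{equation}
Then the blow-up time $T$ is at most $t_1+2s$. For $t\in[t_1,T)$, if $x_t$ is a minimum point of $v(t)$,
\[
v\le2s,\qquad-C\le\partial_tv\le-\tfrac12,\qquad v(t,x)\ge c\operatorname{dist}(x,x_t)^{5/2},
\]
where $c$ and $C$ depend on $s$ and $\eta$ but not on $v$.
\end{Lem}

\begin{proof}
By the maximum principle, $v\le2s-(t-t_1)$. This bounds $T$ and makes \eqref{coef} available. In Steps 1 and 2, constants do not depend on $s$ or $\eta$.

For a fixed unit vector $e$, write $v_e,v_{ee}$ for the directional derivatives, and put
\[
X=\frac{|\nabla v|^2}v,\qquad X_e=\frac{v_e^2}v,\qquad\PP=\partial_t-\Delta+2A\nabla v\cdot\nabla .
\]
Differentiating \eqref{veq} gives $\PP v=vAX-1$ and $\PP v_e=-A'|\nabla v|^2v_e$, and then
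\begin{align}
v\PP v_{ee}&=-2vA|\nabla v_e|^2-4v^2A'\,\frac{v_e\nabla v\cdot\nabla v_e}v-v^2A'Xv_{ee}-v^3A''XX_e,\label{hess}\\
v\PP X_e&=X_e\big(1-(vA+2v^2A')X\big)-2\Big|\nabla v_e-\frac{v_e\nabla v}v\Big|^2 .\label{grad}
\end{align}

\step{1}{An upper bound on the Hessian}
Let $\mu(t)=\min v(t)$ and $z=\mu/v\in(0,1]$. We claim that, for all $e$,
\[
Y:=v_{ee}-2\eta-\frac\eta d(1-z)<0 .
\]
This holds at $t_1$. Suppose that it first fails at $(t,x,e)$. Then $\nabla^2v(t)\le3\eta\,\Id$. Taylor's formula at the point $x-\nabla v/(3\eta)$ gives $\mu\le v-|\nabla v|^2/(6\eta)$, that is,
\begin{equation}\label{gl}
X\le6\eta(1-z).
\end{equation}
The vector $e$ is an eigenvector of $\nabla^2v$, so $\nabla v_e=v_{ee}e$ with $2\eta\le v_{ee}\le3\eta$. By \eqref{hess} and \eqref{coef},
\[
v\PP v_{ee}\le-8\eta^2+C\eta^2(1-z).
\]
Time derivatives are now taken from the left. The derivative $\mu'$ exists and equals $\partial_tv$ at some minimum point, so $\mu'\le3d\eta-1$. Also $\PP(1/v)=v^{-2}(1-(vA+2)X)\le v^{-2}$. Hence $v\PP z\le3d\eta-(1-z)$, and
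\[
v\PP Y\le-5\eta^2+\Big(C\eta-\frac1d\Big)\eta(1-z)<0 .
\]
But $\PP Y\ge0$ at a first contact point, a contradiction. Thus on $[t_1,T)$ we have $\nabla^2v\le3\eta\,\Id$, $X\le6\eta$ and $\partial_tv\le-\frac12$.

\step{2}{A lower bound on the Hessian}
Put $\delta=\frac15$ and $y=v/s\le2$, and let
\[
b=\eta\big(\tfrac12y^\delta-\chi y^{-\delta}\big),\qquad\bar b=\eta\big(\tfrac12y^\delta+\chi y^{-\delta}\big)\ge|b| .
\]
We claim that, for all $e$,
\[
Z:=v_{ee}+\delta X_e-b>0 .
\]
At $t_1$ this follows from \eqref{hyp} and the choice of $\chi$, since $y=1+O(s)$ there.

We first draw a consequence of having $Z\ge0$ on $[t_1,t]$. On this interval $\Delta v\ge-C\eta y^{-\delta}$, so $|\partial_tv+1|\le C\eta y^{-\delta}$. As $\partial_tv\le-\frac12$, at each fixed $x$ we have
\[
\int_{t_1}^ty^{-\delta}\,dt'\le2\int_0^{2s}(v/s)^{-\delta}\,dv\le Cs .
\]
Therefore $|v(t,x)-s-\eta g(x)+t-t_1|\le C\eta s$. For $s$ small, this yields
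\begin{equation}\label{outside}
v(t,x)\ge v(t,0)+c\eta\quad\text{for }x\notin B .
\end{equation}
Since $\chi$ vanishes on $B$, it follows that $\bar b\le C\eta^{1-\delta}$ at time $t$.

Now suppose that the claim first fails at $(t,x,e)$. Then $e$ is an eigenvector of $\nabla^2v+\delta\nabla v\otimes\nabla v/v$ with eigenvalue $b$, so
\[
\nabla v_e=be-\delta\,\frac{v_e\nabla v}v .
\]
The squared norms in \eqref{hess} and \eqref{grad} are at most $C(b^2+XX_e)$. The other terms of \eqref{hess} are at most $C(|b|X+XX_e)$ in absolute value. Since $X\le6\eta$,
\[
v\PP(v_{ee}+\delta X_e)\ge(\delta-CX)X_e-C|b|(|b|+X)\ge-C\eta^{1-\delta}\,\bar b .
\]
On the other hand, $v\PP y^{\pm\delta}=(\mp\delta+O(\eta))y^{\pm\delta}$. The terms of $v\PP(\chi y^{-\delta})$ that contain derivatives of $\chi$ are bounded by
\[
C(v+|\nabla v|)y^{-\delta}\le C\sqrt s\,y^{1/2-\delta}\le C\sqrt s\,y^\delta .
\]
Hence $v\PP b\le(-\delta+C\sqrt s)\bar b$, and $v\PP Z\ge(\delta-C\sqrt s)\bar b>0$. But $\PP Z\le0$ at a first contact point. This proves the claim.

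Consequently \eqref{outside} holds on $[t_1,T)$, and $x_t\in B$. Moreover $\Delta v\ge db-\delta X\ge-C$, so $\partial_tv\ge-C$.

\step{3}{The profile}
In $B$, the function $V=v^{1+\delta}$ satisfies
\[
\nabla^2V=(1+\delta)v^\delta\Big(\nabla^2v+\delta\frac{\nabla v\otimes\nabla v}v\Big)\ge a\,v^{2\delta}\Id=a\,V^{1/3}\Id ,
\]
where $a=a(s,\eta)>0$. Restrict $V$ to a segment of $B$ issued from $x_t$, parametrized by the distance $r$. Then $V''\ge aV^{1/3}$, $V(0)>0$ and $V'(0)=0$. The function $V_0=(a/6)^{3/2}r^3$ solves $V_0''=aV_0^{1/3}$. As long as $V-V_0$ is positive it is convex, hence nondecreasing, so it stays positive. Thus $v\ge cr^{5/2}$ in $B$. Outside $B$ we use \eqref{outside}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{blow}]
Fix $s<\frac12$ as in Lemma~\ref{profile}. Let $\bar v$ solve \eqref{veq} with $\bar v(0)=2+\eta e^{\omega^2(2-s)}g$. For $\eta=0$ the solution is $2-t$, and the linearization around it is the heat equation. So $\bar v(2-s)=s+\eta g+O(\eta^2)$ in $C^2$. Fix $\eta$ so small that \eqref{hyp} holds at time $2-s$. Then $\bar u=G^{-1}(\bar v)$ blows up at a time $\bar T\in(2-s,2+s]$. For large $j$, set
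\[
\theta_*=\log\bar u(\bar T-1),\qquad\theta_j=\log\bar u(\bar T-1-1/j).
\]
The first point of the proposition is then clear.

The function $G(u^{\theta_*})$ satisfies \eqref{hyp} at $t_1=3-s-\bar T\in(0,1)$. By continuous dependence and parabolic smoothing, so does $v=G(u^\theta)$ for all $\theta$ in a small ball $\mathcal N$ around $\theta_*$. In this ball we also have $W^\theta(t_1)\le C$.

Let $\theta\in\mathcal N\cap\A$, so that $T>1$. At time $t_1$ we have $\partial_tu=-F(u)\partial_tv\ge c$. The functions $W$ and $\partial_tu$ solve the same linear equation, so $W\le C\partial_tu$ on $[t_1,1]$. By Lemma~\ref{profile}, at time $1$,
\[
m^\theta(1,x)\le C\frac{\partial_tu}u\le C\frac{F(u)}u\le\frac Cv\le C\operatorname{dist}(x,x_1)^{-5/2}.
\]
The constant is uniform in $\theta$, and the right-hand side is integrable because $d\ge3$.
\end{proof}

\end{document}
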